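\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{retraction}{Retraction Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Retractions and Nerve Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the nerve theorem for locally finite closed covers of metrizable
spaces whose non-empty intersections are absolute extensors. Both maps and both
homotopies are given by formulas. The only choices are retractions onto the
intersections, and these need not be compatible. The proof uses no induction,
no carrier theorem and no extension theory of simplicial complexes.

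Nag\'orko stated his nerve theorem for normal spaces. We show that the long ray
is a counterexample to that statement, and prove it by a short elementary
argument in every case in which it is true. His $n$-dimensional nerve theorem
follows in the same way.
\end{abstract}

\maketitle

\section{Introduction}

To compare a space with the nerve of its cover, one usually builds maps piece by
piece, taking care that each new piece agrees with the earlier ones. We show
that in a metrizable space the pieces can be chosen independently. When they are
composed in the right order, they agree automatically.

Throughout, $\F=\{F_i\}_{i\in I}$ is a locally finite cover of a space $X$, and
maps are continuous.

\begin{definition}
A non-empty finite set $\sigma\subset I$ is a \emph{simplex} if
$F_\sigma=\bigcap_{i\in\sigma}F_i$ is non-empty. The \emph{nerve} $N$ is the
subspace of $\ell^1(I)$ formed by the non-negative vectors $t$ of norm one for
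which $\supp t=\{i: t_i>0\}$ is a simplex.
\end{definition}

The weak topology on $N$ gives the same homotopy type~\cite{dowker}. We write
$I(x)=\{i:x\in F_i\}$ and let $\tp t$ be the set of indices of the largest
coordinates of $t\in N$. We also write $[u]=u/\|u\|$ and $a_+=\max\{a,0\}$.

\begin{definition}
A space $Y$ is an \emph{absolute extensor} for $Z$ if maps $A\to Y$, with $A$
closed in $Z$, always extend over $Z$. Following~\cite{nagorko}, we call a
closed cover $\F$ \emph{regular} for a space, or for a class of spaces, if
$F_\sigma$ is an absolute extensor for it whenever $\sigma$ is a simplex, and
$\F$ is \emph{locally finite dimensional}: for each $i$ the simplices containing
$i$ have bounded size. A cover is \emph{star-countable} if each member meets
only countably many others.
\end{definition}

The main theorem of A.~Nag\'orko \cite[Theorem 3.3]{nagorko} asserts that
$X\simeq N$ when $X$ is normal and $\F$ is closed, star-countable and regular
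for metric spaces. Its proof applies a carrier theorem, obtained by transfinite
induction, four times. It also needs intersections of barycentric stars in $N$
to be absolute extensors for normal spaces, which rests on the theory of
retracts~\cite{hu}.

For metrizable $X$ we replace all of this by a composition of retractions
(Theorem~\ref{thm:metric}). The only result quoted is that a metric space embeds
as a closed set in a normed space. Star-countability and local finite
dimensionality are not needed.

For non-metrizable $X$ the assertion is false as printed
(Example~\ref{ex:ray}). Theorem~\ref{thm:normal} shows that, under the printed
hypotheses, the conclusion holds if and only if $X$ has the homotopy type of a
metrizable space. It also gives the conclusion for covers that are in addition
regular for $X\times[0,1]$, which is what the argument of~\cite{nagorko}
establishes. In this generality we do use induction, but only over the integers,
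and Urysohn's lemma takes the place of the theory of retracts.

Several ingredients are borrowed. Mapping a space to a nerve by distance
functions goes back to Kuratowski; for maps into nerves of closed covers see
\cite{dugundji} and \cite[\S3]{bkrr}. Cutting off functions at half of their
maximum to make them locally finite is a trick of M.~Mather.
Lemma~\ref{lem:extension} is a short form of the classical carrier argument.
Lemma~\ref{lem:overlap}, the swelling of a closed cover, and the
non-contractibility of the long ray are standard. We have not found the
Retraction Theorem, or the resulting proof of Theorem~\ref{thm:metric}, in the
literature.

\section{Retractions and extensions}

How can unrelated retractions onto the sets $F_\sigma$ be combined? If
$\tau\subset\sigma$, then $F_\sigma\subset F_\tau$, so a point that has reached
$F_\sigma$ is fixed by every retraction onto $F_\tau$. We therefore push a point
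towards each set of an increasing chain in turn. One of the pushes goes all the
way, and the later ones do nothing.

\begin{retraction}
Let $X$ be a subset of a normed space $E$, and for each simplex $\sigma$ let
$r_\sigma\colon E\to F_\sigma$ be a retraction. Then there is a map
$R\colon N\times E\to X$ such that
\begin{enumerate}
\item[(a)] $R(t,e)\in F_{\tp t}$ for all $t$ and $e$;
\item[(b)] $R(t,x)=x$ whenever $x\in F_{\supp t}$.
\end{enumerate}
\end{retraction}

\begin{proof}
Define the \emph{gap} of a simplex $\sigma$ at $t\in N$ by
\[
 \gamma_\sigma(t)=\min_{i\in\sigma}t_i-\sup_{j\notin\sigma}t_j
 \qquad(\sup\emptyset=0).
\]
The simplices with positive gap are the non-empty sets $\{i:t_i>a\}$ with
$a\ge0$. They form a finite chain from $\tp t$ to $\supp t$. All the functions
$\gamma_\sigma$ are $2$-Lipschitz, so $\gamma=\max_\sigma\gamma_\sigma$ is
continuous and positive. Put
\[
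 \lambda_\sigma=(2\gamma_\sigma/\gamma-1)_+,\qquad
 T^t_\sigma(e)=e+\lambda_\sigma(t)\,(r_\sigma(e)-e).
\]
Let $R(t,e)$ be the result of applying all the maps $T^t_\sigma$ to $e$, in
order of decreasing size of $\sigma$. Factors outside the chain are the
identity, so the composition is finite and the order among simplices of equal
size does not matter.

Fix $t$. For $t'$ near $t$ we have $\|t'-t\|<\gamma(t')/2$. If
$\lambda_\sigma(t')>0$, then each $i\in\sigma$ has $t'_i>\gamma(t')/2$, and so
$t_i>0$. Thus near $t$ the function $R$ is one fixed finite composition, taken
over the faces of $\supp t$. Hence it is continuous.

If $\sigma$ has the largest gap at $t$, then $T^t_\sigma=r_\sigma$ sends $E$
into $F_\sigma$. Each later non-identity factor belongs to some
$\tau\subset\sigma$ and fixes $F_\sigma$ pointwise. Hence
$R(t,e)\in F_\sigma\subset F_{\tp t}$, which is (a). Every factor fixes
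$F_{\supp t}$ pointwise, which gives (b).
\end{proof}

The next lemma serves when retractions are not available. It is not used in the
proof of Theorem~\ref{thm:metric}. It does the work of both carrier theorems
of~\cite{nagorko}; the function $c$ is a classifying map in the sense
of~\cite{desilva}. The \emph{height} of an element $a$ of a poset is the
supremum of the lengths $k$ of chains $a_0<\dots<a_k=a$.

\begin{lemma}\label{lem:extension}
Let $P$ be a poset whose elements have finite height. Let $Y_a\subset X$,
$a\in P$, be non-empty absolute extensors for a space $Z$, with $Y_a\subset Y_b$
for $a\le b$. Let $c\colon Z\to P$ be a function such that each $z$ has a
neighborhood on which $c$ takes finitely many values, all $\ge c(z)$. Then each
map $f$ on a closed set $A\subset Z$ that satisfies $f(z)\in Y_{c(z)}$ extends
to a map on $Z$ with the same property.
\end{lemma}

\begin{proof}
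The sets $Z_a=\{z:c(z)\le a\}$ and
$A_k=A\cup\{z:c(z)\text{ has height}<k\}$ are closed, and $A_0=A$. Suppose that
$f$ has been extended over $A_k$. For each $a$ of height $k$, extend
$f\colon A_k\cap Z_a\to Y_a$ to a map $Z_a\to Y_a$. Since $c=a$ on
$Z_a\setminus A_k$, this defines $f$ on $A_{k+1}$ unambiguously and with the
required property. A neighborhood on which $c$ takes finitely many values meets
only finitely many of these sets $Z_a\setminus A_k$, so $f$ is continuous on
$A_{k+1}$. Such a neighborhood lies in $A_k$ for large $k$, so the resulting
function on $Z$ is continuous.
\end{proof}

\section{Nerve theorems}

The classical nerve theorems are those of K.~Borsuk~\cite{borsuk} for closed
covers and of A.~Weil~\cite{weil} for open ones. The results closest to ours are
Nag\'orko's and the theorem of A.~Borel and J.-P.~Serre
\cite[Theorem 8.2.1]{bs}, which treats finite dimensional nerves by similar
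inductive techniques. Recent proofs for closed covers use homotopy
colimits~\cite{bkrr} or, for finite covers, a carrier lemma for
posets~\cite{desilva}. Both assume cofibration conditions, which would first
have to be verified in our setting.

We need just one fact about maps into the nerve.

\begin{lemma}\label{lem:overlap}
Let $p,q\colon Z\to N$ be maps such that $\supp p(z)$ meets $\supp q(z)$ for
each~$z$. Then $p\simeq q$ relative to the set on which they agree.
\end{lemma}

\begin{proof}
Let $m=[\min(p,q)]$, with the minimum taken coordinatewise. The support of
$m(z)$ lies in those of $p(z)$ and $q(z)$, so the linear homotopies from $p$ to
$m$ and from $m$ to $q$ stay in $N$.
\end{proof}

\begin{theorem}\label{thm:metric}
Let $\F$ be a locally finite closed cover of a metrizable space $X$. If
$F_\sigma$ is an absolute extensor for metric spaces for each simplex $\sigma$,
then $X\simeq N$.
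\end{theorem}

\begin{proof}
Every metric space is isometric to a closed subset of a normed
space~\cite{ae}, so let $X$ be closed in a normed space $E$, with distance $d$.
The identity of each $F_\sigma$ extends to a retraction $E\to F_\sigma$. Let $R$
be given by the Retraction Theorem.

For $\varepsilon>0$ put $I_\varepsilon(x)=\{i:d(x,F_i)<\varepsilon\}$. As $\F$
is closed and locally finite, $I_\varepsilon(x)=I(x)$ for small $\varepsilon$.
Moreover
\begin{equation}\label{eq:triangle}
 I_\varepsilon(y)\subset I_{\varepsilon+d(x,y)}(x).
\end{equation}
Hence
$\rho(x)=\frac12\sup\{\varepsilon\le1: I_\varepsilon(x)\text{ is a simplex}\}$
is a positive Lipschitz function on~$X$. For $0<s\le1$ let
\[
 \varkappa_s(x)=\bigl[\bigl((s\rho(x)-d(x,F_i))_+\bigr)_{i\in I}\bigr].
\]
Its support is the simplex $I_{s\rho(x)}(x)\supset I(x)$, so
$\varkappa_s(x)\in N$. By \eqref{eq:triangle}, for $y$ near $x$ the support of
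$\varkappa_s(y)$ lies in the finite set $I_{3\rho(x)/2}(x)$, so $\varkappa_s(x)$
is continuous in $(x,s)$. We show that $g(t)=R(t,0)$ is a homotopy inverse of
$\varkappa_1$.

If $i\in\tp t$, then $g(t)\in F_i$ by (a), so $i$ lies in the supports of both
$t$ and $\varkappa_1(g(t))$. By Lemma~\ref{lem:overlap},
$\varkappa_1g\simeq\id_N$.

A homotopy from $\id_X$ to $g\varkappa_1$ is given by
\[
 H(x,0)=x,\qquad H(x,s)=R\bigl(\varkappa_s(x),(1-s)x\bigr)\quad\text{for }s>0.
\]
Only continuity at a point $(x,0)$ needs proof. The set
$\Delta=\{t\in N:\supp t\subset I(x)\}$ is compact, and
$R(\Delta\times\{x\})=\{x\}$ by (b). Therefore $R(t,e)\to x$ as $e\to x$,
uniformly in $t\in\Delta$. As $(y,s)\to(x,0)$ with $s>0$, we have $(1-s)y\to x$,
and eventually $\varkappa_s(y)\in\Delta$ by \eqref{eq:triangle}. So
$H(y,s)\to x$.
\end{proof}

We pass to normal spaces. The proof of \cite[Theorem 3.3]{nagorko} invokes
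Corollary~2.1 of that paper, which requires a cover regular for $X\times[0,1]$.
Regularity for metric spaces does not imply this, and the conclusion can fail.

\begin{example}\label{ex:ray}
Let $\Lambda=\omega_1\times[0,1)$ be the long ray, with the topology of the
lexicographic order. It is normal and sequentially compact, its countable
subsets are bounded, and each segment $[0,b]$ with $b>0$ is order isomorphic to
$[0,1]$. The nerve of the cover $\{\Lambda\}$ is a point. We check that this
cover is regular for metric spaces and that $\Lambda$ is not contractible.

Let $f\colon A\to\Lambda$ be a map on a closed subset of a metric space $Z$. The
open sets $Z\setminus\{a\in A:f(a)\ge b\}$, $b>0$, cover $Z$. Take a locally
finite partition of unity $\{\varphi_b\}$ subordinate to them, and put
$\psi_b=\varphi_b/\max_{b'}\varphi_{b'}$. By Tietze's theorem, extend
$\min(f,b)$ to $f_b\colon Z\to[0,b]$. Form the product
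$\psi_bf_b\colon Z\to[0,b]$ using an order isomorphism $[0,b]\cong[0,1]$. The
locally finite maximum $\max_b\psi_bf_b$ is continuous. It extends $f$, because
at $a\in A$ every term is at most $f(a)$ and a term with $\psi_b(a)=1$ equals
$f(a)$.

Now let $H_s\colon\Lambda\to\Lambda$ be a homotopy and let $s_n\to s$. If all
$H_{s_n}$ are bounded, they have a common bound, which also bounds $H_s$. If all
are unbounded, then for any $b$ there are $x_n$ with $H_{s_n}(x_n)\ge b$, and a
limit $x$ of a subsequence satisfies $H_s(x)\ge b$. So the set of $s$ for which
$H_s$ is bounded is closed and open, and $\id_\Lambda$ is not homotopic to a
constant.
\end{example}

The next theorem has exactly the hypotheses of \cite[Theorem 3.3]{nagorko}.

\begin{theorem}\label{thm:normal}
Let $\F$ be a star-countable closed cover of a normal space $X$, regular for
metric spaces. There are maps $\varkappa\colon X\to N$ and $g\colon N\to X$ such
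that $\varkappa g\simeq\id_N$, and $g\varkappa h\simeq h$ for each map
$h\colon Z\to X$ for which $\F$ is regular for $Z\times[0,1]$. Consequently:
\begin{enumerate}
\item[(i)] $X\simeq N$ if and only if $X$ has the homotopy type of a metrizable
space;
\item[(ii)] $X\simeq N$ if $\F$ is regular for $X\times[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we find $\varkappa$ with $I(x)\subset\supp\varkappa(x)$ for all $x$. Each
component of $N$ has countably many vertices, and the corresponding unions of
members of $\F$ partition $X$ into clopen sets. So for this step we may assume
that $I\subset\{1,2,\dots\}$. We enlarge the sets $F_i$ one at a time. At step
$n$, let $C$ be the union of those intersections of members of the current cover
that miss $F_n$. It is closed by local finiteness. Urysohn's lemma gives
$u_n\colon X\to[0,2^{-n}]$ that is positive on $F_n$ and zero on a neighborhood
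of $C$. Replacing $F_n$ by $\Cl\{u_n>0\}$ keeps the cover closed and locally
finite, and creates no new simplex. Thus all non-empty finite subsets of
$\{i:u_i(x)>0\}$ are simplices. By local finite dimensionality this set is
finite, and we put $\varkappa(x)=[(u_i(x))_{i\in I}]$. This is continuous since
$u_n\le2^{-n}$.

Return to the original cover. We use Lemma~\ref{lem:extension} with
$Y_\sigma=F_\sigma$, the simplices being ordered by reverse inclusion. Heights
are finite by local finite dimensionality, and the condition on $c$ says that
$c(z')\subset c(z)$ for $z'$ near $z$. Both $x\mapsto I(x)$ and $t\mapsto\tp t$
satisfy it. The latter, with $A=\emptyset$, gives $g\colon N\to X$ such that
$g(t)\in F_{\tp t}$. As before, $\varkappa g\simeq\id_N$ by
Lemma~\ref{lem:overlap}. Given $h$, define on $Z\times[0,1]$
\[
 c(z,s)=\begin{cases}
 I(h(z)), & s<1/2,\\
 I(h(z))\cup\tp\varkappa(h(z)), & s=1/2,\\
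 \tp\varkappa(h(z)), & s>1/2.
 \end{cases}
\]
All values are faces of $\supp\varkappa(h(z))$, and $c$ satisfies the same
condition. The lemma extends the map equal to $h$ on $Z\times\{0\}$ and to
$g\varkappa h$ on $Z\times\{1\}$ to the required homotopy.

For (ii) take $h=\id_X$. For (i) take a homotopy equivalence $h$ from a
metrizable space, which gives $g\varkappa\simeq\id_X$. The converse holds
because $N$ is metrizable.
\end{proof}

We close with bounded dimension. A map $\varkappa\colon X\to N$ is
\emph{canonical} if $\supp\varkappa(x)\subset I(x)$ for all $x$. The following
contains \cite[Theorem 3.4]{nagorko}, where $X$ is separable and the unions are
absolute extensors for all separable metric spaces of dimension at most $n$. For
related connectivity results see \cite{bjorner,ramras}.

\begin{theorem}
Let $\F$ be a locally finite open cover of a metric space $X$. Suppose that for
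each simplex $\sigma$ the union $Y_\sigma=\bigcup_{i\in\sigma}F_i$ is an
absolute extensor for the discs $D^k$, $k\le n$. Then every canonical map is
bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$, at every base point.
\end{theorem}

\begin{proof}
Any two canonical maps are linearly homotopic, so it suffices to treat
$\varkappa(x)=[(\min\{1,d(x,X\setminus F_i)\})_{i\in I}]$, for which
$\supp\varkappa(x)=I(x)$.

Let $k\le n$, and let $p\colon D^k\to N$ and $h\colon\partial D^k\to X$ satisfy
$\varkappa h=p|_{\partial D^k}$. By compactness and local finiteness, some
finite $J\subset I$ meets every $\supp p(z)$ and contains every $I(h(z))$. Order
the simplices by inclusion and apply Lemma~\ref{lem:extension} with
$c(z)=J\cap\supp p(z)$. It extends $h$ over $D^k$ so that $h(z)\in Y_{c(z)}$.
The supports of $\varkappa(h(z))$ and $p(z)$ then meet, and
Lemma~\ref{lem:overlap} gives $\varkappa h\simeq p$ relative to $\partial D^k$.
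The existence of the extension proves injectivity on $\pi_{k-1}$ for $k\ge1$.
The case of a constant boundary map proves surjectivity on $\pi_k$.
\end{proof}

\end{document}
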